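\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\title{Subexponential ergodicity in Wasserstein distance\\
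for infinite networks of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Harris theorem for infinitely many weakly interacting Markov chains.
The hypotheses are imposed one site at a time: a subgeometric Foster--Lyapunov
inequality, a small-set condition, and a Dobrushin bound on the influence of the
other sites. Reversibility, monotonicity and irreducibility of the system are not
assumed. We show that the system has a unique invariant measure and converges to it
in the per-site Wasserstein distance, with constants that do not depend on the number
of sites. Polynomial rates are inherited from a single site without loss. This holds
on every network if the rate is summable, and on networks of polynomial growth for
every polynomial rate. On trees, in contrast, an arbitrarily weak interaction can
destroy uniqueness when the rate is not summable. For lattice systems of L\'evy-driven
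stochastic differential equations with a bounded confining drift and jumps of tail
index $\alpha$, the $p$th power of the $\mathrm{L}^p$-Wasserstein distance to
equilibrium is shown to have exact order $t^{p+1-\alpha}$.
\end{abstract}

\section{Introduction}\label{S1}

Drift and small-set conditions are the standard means of showing that a Markov
process has a unique equilibrium and of estimating how fast it is approached. This
article extends the method, with its subgeometric rates, to systems with infinitely
many components. Let $(\X,\dd)$ be a complete separable metric space, and let $S$ be
a finite or countable set of \emph{sites}. A \emph{network} is a Markov chain
$\{X(t)\}_{t\in\Z_+}$ on $\X^S$ whose transition kernel has the form
\[
P(x,\D y)\,=\,\bigotimes_{i\in S}P_i(x,\D y_i)\,.
\]
The sites are thus updated independently given the present configuration, and each
update may depend on the whole configuration. Systems of stochastic differential
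equations (SDEs) can also be brought to this form.

The usual theory is of little help here. If $S$ is infinite, the chain is typically
not irreducible. If $S$ is finite, its minorization constants typically decay
exponentially in $|S|$. The classical remedy \cite{Va,Do} is to perturb a one-step
contraction of the individual sites, but a subgeometrically ergodic site has no such
contraction. It makes long excursions, during which it retains any disagreement
between two copies of the system and passes it on to other sites. Moreover, an
infinite network always has sites on arbitrarily long excursions. We show that
ergodicity nevertheless survives weak interactions, provided that the single-site
rate is fast enough for the geometry of the network.

\subsection{Summary of the results}

We begin with the hypotheses.
\begin{itemize}[leftmargin=3.2em]
\item[\textbf{(H1)}] There are a Borel function $V\colon\X\to[1,\infty)$, a constant
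$b>0$, and a concave, increasing, unbounded function
$\phi\colon[0,\infty)\to[0,\infty)$, of class $C^1$ on $(0,\infty)$, such that
\[
\int_\X V(z)\,P_i(x,\D z)\,\le\,V(x_i)-\phi\circ V(x_i)+b
\qquad\forall\,(i,x)\in S\times\X^S.
\]
\end{itemize}
Put $U(z,z')=\frac12(V(z)+V(z'))$, and fix $K\ge1$ with $\phi(K)\ge4b$. Fix also a
lower semicontinuous cost $\rho\colon\X^2\to[0,1]$ with $\rho\ge1\wedge\dd$, and
Markov kernels $Q_i(x,y;\cdot)$ that couple $P_i(x,\cdot)$ and $P_i(y,\cdot)$.
\begin{itemize}[leftmargin=3.2em]
\item[\textbf{(H2)}] There is $\delta\in(0,1]$ such that
$Q_i(x,y;\{\rho<1\})\ge\delta$ whenever $U(x_i,y_i)\le K$.
\item[\textbf{(H3)}] There is a nonnegative matrix $c=(c_{ij})_{i,j\in S}$ such that,
whenever $\rho(x_i,y_i)<1$,
\[
\int_{\X^2}\rho(z,z')\Bigl(1+\frac{U(z,z')}{U(x_i,y_i)}\Bigr)Q_i(x,y;\D z,\D z')
\,\le\,\sum_{j\in S}c_{ij}\,\rho(x_j,y_j)\,.
\]
\end{itemize}
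For the \emph{discrete cost} $\rho(z,z')=\Ind_{\{z\ne z'\}}$ and maximal couplings,
(H2) is the usual small-set condition, and (H3) is Dobrushin's condition in weighted
total variation. It is required only at sites where the two configurations agree.
The \emph{coupled chain} $(X(t),Y(t))$ is the chain with kernel $\bigotimes_iQ_i$.

We call $\phi(1)$, $b$, $K$ and $\delta$ the \emph{structural constants}, and set
\[
A=\frac{2(K+b)}{\delta}\,,\qquad B=A+K+b\,,\qquad
\theta=\frac1{4(1+A)}\wedge\frac{\delta}{2\phi(1)}\,.
\]
The rate is expressed through
\[
\Phi(u)=\int_1^u\frac{\D s}{\phi(s)}\,,\qquad R=\Phi^{-1}\,,\qquad
\beta(t)=\sum_{k\ge t}\frac1{R(\theta k)}\,,\quad t\in\Z_+\,.
\]
For a cost $\mathfrak c$ on $\X^2$ and probability measures $\mu,\mu'$ on $\X^S$, let
\[
\sW_{\mathfrak c}(\mu,\mu')=\inf_{\Gamma}\,\sup_{i\in S}
\int\mathfrak c(x_i,y_i)\,\Gamma(\D x,\D y)\,,\qquad
m(\mu)=\sup_{j\in S}\int\phi\circ V(x_j)\,\mu(\D x)\,,
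\]
where $\Gamma$ ranges over the couplings of $\mu$ and $\mu'$. Then
$\sW_p=(\sW_{\dd^p})^{1/p}$ is the per-site $\mathrm L^p$-Wasserstein distance. The
symbol $*$ denotes convolution on $\Z_+$.

Our first result makes no assumption on the geometry of the network.

\begin{thm}\label{T1}
Assume \textup{(H1)--(H3)}. Let $\psi\colon\Z_+\to(0,\infty)$ and $M<\infty$ satisfy
\begin{equation}\label{Epsi}
\psi\ge\beta\,,\qquad\sum_{t\ge0}\psi(t)\le M\,,\qquad\psi*\psi\le M\psi\,.
\end{equation}
There are $\varepsilon_0,C>0$, depending only on $M$ and the structural constants,
such that the following hold if $\sup_i\sum_jc_{ij}\le\varepsilon_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a nonnegative matrix $D$ with row sums at most $C$ such that the
coupled chain started at any $(x,y)$ satisfies
\[
\Exp\,\rho\bigl(X_i(t),Y_i(t)\bigr)\,\le\,\sum_{j\in S}D_{ij}
\Bigl(1\wedge\bigl[\psi(t)\,\phi\circ U(x_j,y_j)\bigr]\Bigr)
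\qquad\forall\,(i,t)\in S\times\Z_+\,.
\]
\item The network has a unique invariant probability measure $\pi$, and
$m(\pi)\le b$. For every initial law $\mu$ we have $\mu P^t\to\pi$ weakly, and
$\sW_\rho(\mu P^t,\pi)\le C\,m(\mu)\,\psi(t)$.
\item Suppose that for some $c_1,\varsigma>0$, $\eta>1$ and $z_0\in\X$ we have
$\phi(\lambda u)\ge c_1\lambda^{\varsigma}\phi(u)$ for all $\lambda,u\ge1$, and
$\phi\circ V\ge c_1(1+\dd(\cdot,z_0))^\eta$. Then for each $p\in[1,\eta)$ there is
$C'$ such that
\[
\sW_p^p(\mu P^t,\pi)\,\le\,C'\,m(\mu)\,\psi(t)^{1-p/\eta}\qquad\forall\,t\in\Z_+\,.
\]
\end{enumerate}
\end{thm}

A sequence as in \eqref{Epsi} exists whenever $\beta$ is summable, for instance
$\psi(t)=2(1+t)^{-2}\sum_{s\le t}(1+s)\beta(s)$. If $\phi(u)=c_0u^{1-1/a}$ with $a>2$,
one can take $\psi(t)=C(1+t)^{1-a}$. This is the rate that the same drift condition
gives for a single chain \cite{DFMS}. If $\phi(u)\asymp u/(\log u)^{r}$ at infinity
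with $r>0$, one can take $\psi(t)=C\exp(-c't^{1/(1+r)})$, and a linear $\phi$ gives an
exponential rate. Mean-field interactions, with $c_{ij}=\varepsilon_0/|S|$, are
included.

On lattices, summability is not needed. We say that $S$ has \emph{polynomial growth}
if it carries a metric $\dist$ in which every closed ball of radius $r\ge1$ has at
most $Nr^\nu$ points, for some constants $N$ and $\nu$.

\begin{thm}\label{T2}
Assume \textup{(H1)--(H3)}, that $S$ has polynomial growth, and that
$\phi(u)\ge c_0u^{1-1/a}$ on $[1,\infty)$ for some $c_0>0$ and $a>1$. There is
$\varepsilon_0>0$, depending only on $c_0,a,N,\nu$ and the structural constants, with
the following property. If
\[
\sup_{i\in S}\sum_{j\in S}c_{ij}\,\E^{\dist(i,j)}\,\le\,\varepsilon_0\,,
\]
then for every $q>0$ the assertions \textup{(i)--(iii)} of Theorem~\ref{T1} hold with
\[
\psi(t)=\beta(\lfloor\kappa t\rfloor)+(1+t)^{-q}\,.
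\]
Here $\kappa>0$ and $C$ depend only on $q$ and on the same data as $\varepsilon_0$.
\end{thm}

In particular, on $\Z^\nu$ the single-site rate $t^{1-a}$ is preserved for every
$a>1$. The next result shows that the exponent $a=2$ is the threshold for general
networks, and that the growth condition cannot be dropped from Theorem~\ref{T2}.

\begin{thm}\label{T3}
Let $a\in(1,2)$. There are $\X$, $V$, $\phi(u)=c_0u^{1-1/a}$, $b$, $K$ and $\delta$
with the following property. For every $\varepsilon>0$, some nearest-neighbour network
on a tree of bounded degree satisfies \textup{(H1)--(H3)} with these data, with the
discrete cost, and with $\sup_i\sum_jc_{ij}\le\varepsilon$, but has more than one
invariant probability measure.
\end{thm}

\subsection{Ergodicity of a class of L\'evy-driven systems}

Consider the system of SDEs
\begin{equation}\label{SDE}
X_i(t)=x_i+\int_0^t\bigl[g(X_i(s))+\varepsilon F_i(X(s))\bigr]\D s+W_i(t)+L_i(t)\,,
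\qquad i\in S\,,\quad t\ge0\,,
\end{equation}
with $X_i(t)\in\RR^d$. The $W_i$ are standard Brownian motions, the $L_i$ are copies of
a L\'evy process $L$, and all are independent. We assume the following.
\begin{enumerate}[label=(\alph*)]
\item The drift $g$ is bounded, $\nabla g$ is bounded and Lipschitz, and
$g(z)\cdot z\le C_g-c_g|z|$ for some $c_g,C_g>0$.
\item We have $|F_i|\le1$ and $|F_i(x)-F_i(y)|\le\sum_jk_{ij}(1\wedge|x_j-y_j|)$, where
$k$ is a nonnegative matrix with row sums at most $1$.
\item We have $\Exp L(1)=0$ and $\sup_{u\ge1}u^\alpha\,\Prob(|L(1)|>u)<\infty$ for some
$\alpha>1$.
\item Either $\alpha>2$, or $S$ has polynomial growth and
$\sup_i\sum_jk_{ij}\E^{\dist(i,j)}<\infty$.
\end{enumerate}
Picard iteration gives a unique solution, which is a Markov process. We denote its
semigroup by $\mathcal P_t$. Let $\mathfrak c_0(z,z')=1\wedge|z-z'|$, and
$\mathfrak c_p(z,z')=|z-z'|^p$ for $p\ge1$.

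\begin{thm}\label{T4}
Under \textup{(a)--(d)} there is $\varepsilon_0>0$ such that, for
$\varepsilon\in[0,\varepsilon_0]$, the system \eqref{SDE} has a unique invariant
probability measure $\pi$. If $\sup_i|x_i|<\infty$ and $p\in\{0\}\cup[1,\alpha-1)$,
then for some $C<\infty$,
\[
\sW_{\mathfrak c_p}(\delta_x\mathcal P_t,\pi)\,\le\,C\,t^{p+1-\alpha}
\qquad\forall\,t\ge1\,.
\]
If moreover $\liminf_{u\to\infty}u^\alpha\,\Prob(|L(1)|>u)>0$, then
$\sW_{\mathfrak c_p}(\delta_x\mathcal P_t,\pi)\ge C^{-1}t^{p+1-\alpha}$ for all large
$t$.
\end{thm}

For example, on $\Z^\nu$ with finite-range interactions and symmetric $\alpha$-stable
jumps, $\alpha\in(1,2)$, the distance $\sW_{\mathfrak c_0}$ to equilibrium has exact
order $t^{1-\alpha}$. The interaction need not be of gradient type.

\subsection{Literature review}

For a single process, subgeometric drift conditions give rates in weighted total
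variation \cite{DFMS,DFG}. The weak Harris theorem of \cite{HMS} and its subgeometric
versions \cite{Bu,DFM,BKS} replace irreducibility by a contracting cost, and the form
of (H2) and (H3) is borrowed from these works. Their Lyapunov functions and small sets
refer to the whole state, so they do not give bounds that are uniform in $|S|$.
Sandri\'c, Arapostathis and Pang \cite{SAP}, whose article is our starting point,
obtain upper bounds in the $\mathrm L^p$-Wasserstein distance for irreducible
processes on locally compact spaces. They also obtain lower bounds, which hold along
a sequence of times and with a small loss in the exponent. Sharper lower bounds for a
single process are developed in \cite{BM,MX}. Like \cite{Ha,SAP}, we derive the lower
bound by comparing the tails of the invariant measure with those of the process.

For infinite systems, the ergodicity criteria that we know of under local hypotheses
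belong to the geometric regime. They include the high-noise criteria
\cite{Va,Do,LMS}, the dimension-free contraction rates for weakly interacting
diffusions in \cite{Eb}, and exponential mixing of dissipative $\alpha$-stable lattice
systems \cite{XZ}. The scarcity of verifiable criteria is pointed out in \cite{TvH}.
For Gibbs fields, Dobrushin and Pechersky combined a Lyapunov function with weak
dependence to obtain uniqueness \cite{DP}, and exponential decay of correlations under
their condition is proved in \cite{CKKP}. Polynomial rates for McKean--Vlasov
equations are obtained in \cite{HWX} from a convolution inequality. There the
interaction passes through a deterministic law, so that excursions and disagreements
at different sites cannot be correlated. To our knowledge, Theorems~\ref{T1} and
\ref{T2} are the first general subgeometric ergodic theorems for infinite networks.

The closest precursors of our two regimes concern the renewal contact process, in
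which sites are cured by independent renewal processes. At small infection rates it
dies out on graphs of bounded degree if the renewal law has a second moment
\cite{FMV}, and on $\Z^\nu$ if it has slightly more than a first moment \cite{FMUV}.
The recursion in Lemma~\ref{L3} is modelled on those of \cite{FMUV} and of Gou\'er\'e
\cite{Go}, and tracing a disagreement backwards in time is a familiar device
\cite{vdBM,FFG}. In our setting, however, the excursions of a site depend on the other
sites and on the disagreements themselves, and a disagreement has a continuous size.
The main new tool is a product inequality, Lemma~\ref{L2}, which takes the place of
independence.

\subsection{Organization of the article}

Section~\ref{S2} contains the proofs of Theorems~\ref{T1}--\ref{T4} and the lemmas on
which they rest. Section~\ref{S3} applies the results to networks of queues and to
state-space models. Section~\ref{S4} discusses the limits of the method.

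\section{Proofs of the main results}\label{S2}

We first prove two lemmas that are used for both Theorem~\ref{T1} and
Theorem~\ref{T2}. Assume (H1)--(H3), and that $c$ has bounded row sums. Start the
coupled chain at $(x,y)$, let $\{\cF_t\}$ be its filtration, and write
\[
\rho_v(t)=\rho\bigl(X_v(t),Y_v(t)\bigr)\,,\qquad U_v(t)=U\bigl(X_v(t),Y_v(t)\bigr)\,.
\]
The site $v$ \emph{recovers} at time $t\ge1$ if $U_v(t-1)\le K$ and $\rho_v(t)<1$. All
sites are declared \emph{infected} at time $0$. For $t\ge1$, the site $v$ is infected
at time $t$ if $\rho_v(t)=1$, or if it is infected at time $t-1$ and does not recover
at time $t$. Otherwise it is \emph{healthy}. Let $\bar\rho_v(t)=1$ if $v$ is infected
at time $t$, and $\bar\rho_v(t)=\rho_v(t)$ otherwise. Define
\[
\Lambda_v(t)=\sum_jc_{vj}\,\bar\rho_j(t)\,,\qquad
\xi_v(t+1)=\frac{\rho_v(t+1)}{\Lambda_v(t)}\,\Ind\{v\text{ is healthy at }t\}\,,
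\]
with $\xi_v(t+1)=0$ if $\Lambda_v(t)=0$. If $v$ is healthy at time $t$, then (H3)
applies, and $\bar\rho_v(t+1)=\rho_v(t+1)=\xi_v(t+1)\Lambda_v(t)$ almost surely.

Following \cite{DFMS}, put $H(s,u)=R(\Phi(u)+s)$. Let $h_k(u)=H(\theta k,u+A)$, so that
$h_k(u)\ge R(\theta k)\vee u$.

\begin{lem}\label{L1}
Fix $v\in S$ and $t,k\in\Z_+$. Write $U=U_v(t)$ and $U'=U_v(t+1)$, and let $\cR$ be the
event that $v$ recovers at time $t+1$. Both for $\chi=1$ and for
$\chi=\frac12\xi_v(t+1)$ we have
\[
\Exp[\chi\mid\cF_t]\le1\,,\qquad
\Exp[\chi\Ind_{\cR}\,h_0(U')\mid\cF_t]\le B\,,\qquad
\Exp[\chi\Ind_{\cR^c}\,h_{k+1}(U')\mid\cF_t]\le h_k(U)\,.
\]
\end{lem}

\begin{proof}
We have $\partial_sH=\phi(H)$ and $\partial_uH=\phi(H)/\phi(u)$, while $\phi'(u)$ and
$\phi(u)/u$ are nonincreasing. Hence $H(s,\cdot)$ is increasing and concave, and for
$\lambda\ge1$,
\begin{equation}\label{EH}
H(s,\lambda u)\le\lambda H(s,u)\,,\qquad
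H(s+\theta,u)\le\E^{\theta\phi(1)}H(s,u)\le(1-\delta/2)^{-1}H(s,u)\,.
\end{equation}
All expectations below are conditional on $\cF_t$. By (H1),
$\Exp U'\le U-\frac12\phi(U)+b$.

Let $\chi=1$. Since $\cR\subseteq\{U\le K\}$ and $h_0(u)=u+A$, the second inequality
follows. We turn to the third. If $U>K$, then $\Exp U'\le U-\frac14\phi(U)$, and
\[
\Phi(U+A)-\Phi\bigl(U+A-\tfrac14\phi(U)\bigr)\ge\frac{\phi(U)}{4\phi(U+A)}
\ge\frac{U}{4(U+A)}\ge\theta\,.
\]
So $\Exp h_{k+1}(U')\le h_k(U)$ by Jensen's inequality. If $U\le K$, then
$w:=\Prob(\cR^c)\le1-\delta$ by (H2). We may assume that $w>0$. Jensen's inequality
and \eqref{EH} give
\[
\Exp[\Ind_{\cR^c}h_{k+1}(U')]\le w\,H\Bigl(\theta(k+1),A+\frac{K+b}{w}\Bigr)
\le\Bigl(w+\frac\delta2\Bigr)H(\theta(k+1),A)\le H(\theta k,A)\le h_k(U)\,.
\]

Now let $\xi=\xi_v(t+1)$. By (H3), $\Exp[\xi(1+U'/U)]\le1$. By \eqref{EH},
$h_l(U')\le(1+U'/U)h_l(U)$ for every $l$. Hence $\Exp\xi\le1$ and
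$\Exp[\xi h_l(U')]\le h_l(U)$. The three inequalities follow, because
$h_0(U)\le B$ on $\{U\le K\}$ and $h_{k+1}\le2h_k$.
\end{proof}

Fix $i\in S$ and $t\ge1$. Given the whole trajectory of the coupled chain, and on the
event $\{\bar\rho_i(t)>0\}$, we sample an \emph{ancestral line}
$\gamma\colon\{0,\dots,t\}\to S$ as a Markov chain running backwards from
$\gamma(t)=i$. Suppose that $\gamma(s)=v$ and $s\ge1$.
\begin{itemize}
\item If $v$ is infected at time $s-1$, put $\gamma(s-1)=v$. This is a
\emph{holding step}.
\item Otherwise, put $\gamma(s-1)=j$ with probability
$c_{vj}\bar\rho_j(s-1)/\Lambda_v(s-1)$. This is a \emph{transmission step}.
\end{itemize}
By induction, $\bar\rho_{\gamma(s)}(s)>0$ for all $s$, and the denominators are almost
surely positive. On the enlarged space, define the finite measure
$\hP(E)=\Exp[\bar\rho_i(t)\Ind_E]$. Its total mass is
$\Exp\bar\rho_i(t)\ge\Exp\rho_i(t)$, which is the quantity that we want to bound.

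Split $\gamma$ into maximal runs of steps of the same type, called \emph{blocks}. The
latest space-time point of a block is its \emph{top}, and its \emph{duration} is its
number of steps. A block of transmission steps is a \emph{link}. We record it as
$\lambda=(s;v_0,\dots,v_n)$, where $n\ge1$ and $v_l=\gamma(s-l)$. A block of holding
steps is a \emph{stay}. The block that reaches time $0$ is always a stay, called the
\emph{initial stay}.

For $\sigma\ge1$, let $G(v,\sigma,\ell)$ be the event that $v$ recovers at time $\sigma$
and at no time in $(\sigma,\sigma+\ell]$. Let $G(v,0,\ell)$ be the event that $v$ does
not recover in $(0,\ell]$. Consider a stay with top $(v,s)$ and duration $u$. The site
$v$ is infected at the times $s-u,\dots,s-1$, so it does not recover at these times.
\begin{itemize}
\item If the stay is initial, then $G(v,0,u-1)$ occurs. We give it the \emph{label}
$(v,0)$.
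\item Otherwise $v$ is healthy at time $s-u-1$, so it has a last recovery time
$\sigma\in[1,s-u-1]$ before $s-u$. Then $G(v,\sigma,s-1-\sigma)$ occurs, and
$s-1-\sigma\ge u$. We give the stay the label $(v,\sigma)$.
\end{itemize}
Different stays have different labels. Indeed, between two stays at $v$ the site
passes from infected to healthy, which requires a recovery.

A \emph{certificate} $\cC$ is a finite set of possible links and of triples
$(v,\sigma,\ell)$, in which the pairs $(v,\sigma)$ are distinct. It \emph{occurs} if
each of its links is a block of $\gamma$, and $G(v,\sigma,\ell)$ occurs for each of its
triples. Its weight $\wt(\cC)$ is the product of the weights of its elements, which are
\[
\wt(\lambda)=\prod_{l=0}^{n-1}2c_{v_lv_{l+1}}\,,\qquad
\wt(v,\sigma,\ell)=\frac{B}{R(\theta\ell)}\quad(\sigma\ge1)\,,\qquad
\wt(v,0,\ell)=1\wedge\frac{U_v(0)+A}{R(\theta\ell)}\,.
\]

\begin{lem}\label{L2}
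For every certificate $\cC$ we have $\hP(\cC\text{ occurs})\le\wt(\cC)$.
\end{lem}

\begin{proof}
We may assume that the links of $\cC$ use disjoint sets of time steps, and that the
intervals $[\sigma,\sigma+\ell]$ attached to any one site are disjoint. Otherwise $\cC$
cannot occur. We may also delete the triples $(v,0,\ell)$ of weight $1$.

Condition on the trajectory, and let $\lambda=(s;v_0,\dots,v_n)\in\cC$. If $\lambda$ is
a block with positive probability, the product of the transition probabilities of
$\gamma$ along $\lambda$ telescopes:
\[
\prod_{l=0}^{n-1}\frac{c_{v_lv_{l+1}}\,\bar\rho_{v_{l+1}}(s-l-1)}{\Lambda_{v_l}(s-l-1)}
=\frac{\bar\rho_{v_n}(s-n)}{\bar\rho_{v_0}(s)}
\prod_{l=0}^{n-1}c_{v_lv_{l+1}}\,\xi_{v_l}(s-l)\,.
\]
If $s<t$, the step of $\gamma$ from $s+1$ to $s$ is a holding step, so
$\bar\rho_{v_0}(s)=1$. If $s=t$, the denominator $\bar\rho_{v_0}(s)$ cancels the density
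$\bar\rho_i(t)$ in the definition of $\hP$. Let $\mathcal M$ be the set of the points
$(v_l,s-l)$, $0\le l<n$, of all the links in $\cC$. These points are distinct, and
\begin{equation}\label{Eprod}
\hP(\cC\text{ occurs})\le\prod_{\lambda\in\cC}\wt(\lambda)\cdot
\Exp\Biggl[\prod_{(v,r)\in\mathcal M}\frac{\xi_v(r)}2
\prod_{(v,\sigma,\ell)\in\cC}\Ind_{G(v,\sigma,\ell)}\Biggr]\,.
\end{equation}
To a triple $(v,\sigma,\ell)\in\cC$ attach the adapted process that equals, at time $s$,
\[
\begin{cases}
\wt(v,\sigma,\ell)\,,&s<\sigma\,,\\
\Ind_{G(v,\sigma,s-\sigma)}\,h_{s-\sigma}(U_v(s))/R(\theta\ell)\,,
&\sigma\le s\le\sigma+\ell\,,\\
\Ind_{G(v,\sigma,\ell)}\,,&s>\sigma+\ell\,.
\end{cases}
\]
It starts from $\wt(v,\sigma,\ell)$, also when $\sigma=0$. Let $N_v(s)$ be the product
of these processes over the triples at $v$, multiplied by
$\prod_{r\le s,\,(v,r)\in\mathcal M}\xi_v(r)/2$.

In the step from $s$ to $s+1$, at most one triple at $v$ has
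$s+1\in[\sigma,\sigma+\ell]$. The processes of the other triples take
$\cF_s$-measurable values and do not increase, since $h_\ell\ge R(\theta\ell)$. So
Lemma~\ref{L1} gives $\Exp[N_v(s+1)\mid\cF_s]\le N_v(s)$. Now $N_v(s+1)$ is a function
of the past up to time $s$ and of $(X_v(s+1),Y_v(s+1))$, and these pairs are
conditionally independent given $\cF_s$. Therefore the finite product
$\prod_vN_v(s)$ is a supermartingale. For large $s$ it equals the random variable in
\eqref{Eprod}, and for $s=0$ it equals the product of the weights of the triples.
\end{proof}

We record a bound for the initial weights. Since $\phi$ increases and $\phi(u)/u$ does
not, we have $1\wedge(u/w)\le\phi(u)/\phi(w)$ for $u,w\ge1$. For the same reason, with
$w=R(\theta\ell)$,
\[
\beta(\ell)\ge\frac1\theta\int_w^\infty\frac{\D u}{u\,\phi(u)}
\ge\frac{w}{\phi(w)}\int_w^\infty\frac{\D u}{u^2}=\frac1{\phi(w)}\,.
\]
Consequently,
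\begin{equation}\label{Einit}
\wt(j,0,\ell)\,\le\,1\wedge\bigl[(1+A)\,\beta(\ell)\,\phi(U_j(0))\bigr]\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) Suppose that $\gamma$ has $n$ transmission steps, along the sites
$i=v_0,v_1,\dots,v_n=j$. Let $u_l$ be the number of holding steps made after the $l$th
transmission step and before the next one. Then $u_n\ge1$ and $n+\sum_lu_l=t$, and
these data determine all the blocks. Apply Lemma~\ref{L2} to the certificate that
consists of all the links and of the triples described above for all the stays, and
sum over the labels. A non-initial stay of duration $u$ contributes at most
$\sum_{\ell\ge u}B/R(\theta\ell)=B\beta(u)$, and a value $u_l=0$ contributes
$1\le B\beta(0)$. With $w_j(\ell)=\wt(j,0,\ell)$ we obtain
\[
\Exp\bar\rho_i(t)\,\le\,\sum_{n=0}^{t-1}\sum_{j\in S}(2B)^n(c^n)_{ij}\,
(\beta^{*n}*w_j)(t-n-1)\,.
\]
Since $w_j\le1$, the convolution is at most $M^n$. Next,
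$\psi(1)\ge1/R(\theta)\ge\frac12$, so \eqref{Epsi} gives $\psi(s)\le2M\psi(s+1)$. By
\eqref{Einit}, the convolution is therefore also at most
\[
(1+A)\,\phi(U_j(0))\,M^n\psi(t-n-1)\le(1+A)\,\phi(U_j(0))\,M^n(2M)^{n+1}\psi(t)\,.
\]
So (i) holds with $\varepsilon_0=(8BM^2)^{-1}$ and with $D$ a multiple of
$\sum_{n\ge0}(4BM^2c)^n$. The case $t=0$ is covered by enlarging the multiple.

\smallskip
The proofs of (ii) and (iii) use only (i), Lemma~\ref{L1}, the bound on the row sums
of $c$, and the fact that $\psi$ is bounded and tends to $0$.

(ii) Iterating (H1) gives
\begin{equation}\label{Eavg}
\frac1n\sum_{s<n}\Exp_x\,\phi\circ V(X_j(s))\,\le\,b+\frac{V(x_j)}n\,.
\end{equation}
Fix a constant configuration $x$, and let $\mu_t=\delta_xP^t$ and
$\bar\mu_n=\frac1n\sum_{s<n}\mu_s$. Then $\sup_nm(\bar\mu_n)<\infty$, so (i) gives
$\sW_\rho(\mu_t,\bar\mu_nP^t)\le C_x\psi(t)$ for all $n$ and $t$. Also,
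$\|\bar\mu_nP^t-\bar\mu_n\|_{\rm TV}\le2t/n$. Enumerate $S=\{i_1,i_2,\dots\}$, and give
$\X^S$ the complete metric $\sum_l2^{-l}(1\wedge\dd(x_{i_l},y_{i_l}))$. Its Kantorovich
distance is complete, metrizes weak convergence, and is bounded by $\sW_\rho$. Letting
$n\to\infty$ and then $t\to\infty$ shows that $\{\bar\mu_n\}$ is Cauchy for this
distance. Let $\pi$ be its limit.

For fixed $t$ we have $\bar\mu_nP^t\to\pi$, so the couplings of $\mu_t$ with
$\bar\mu_nP^t$ are tight. Lower semicontinuity of $\rho$ yields
$\sW_\rho(\mu_t,\pi)\le C_x\psi(t)$. By (H3), for any initial coupling,
\[
\Exp\rho_i(1)\le\Prob(\rho_i(0)=1)+\sum_jc_{ij}\Exp\rho_j(0)
\le(1+\varepsilon_0)\sup_j\Exp\rho_j(0)\,.
\]
Hence $\mu_{t+1}$ converges weakly both to $\pi$ and to $\pi P$, so $\pi$ is invariant.

Replace $\phi\circ V$ by $l\wedge\phi\circ V$ on the left side of \eqref{Eavg}, bound
the result also by $l$, and integrate against $\pi$. Letting $n\to\infty$ and then
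$l\to\infty$ gives $m(\pi)\le b$. Finally, integrate (i) against $\mu\otimes\pi$.
Dominated convergence gives $\mu P^t\to\pi$ for every $\mu$, and hence uniqueness. The
rate follows from $\phi\circ U(z,z')\le\phi\circ V(z)+\phi\circ V(z')$ and
$m(\mu)\ge\phi(1)$.

(iii) Lemma~\ref{L1} shows that $\Exp[\Ind_{G(i,\sigma,k)}h_k(U_i(\sigma+k))]$ is at
most $B$ if $\sigma\ge1$, and at most $U_i(0)+A$ if $\sigma=0$. Decomposing according
to the last recovery of $i$ up to time $t$, we get for $u\ge1$
\[
\Prob(U_i(t)>u)\le\sum_{k\ge0}\frac B{h_k(u)}+\Bigl(1\wedge\frac{U_i(0)+A}u\Bigr)
\le\frac Bu+\frac B\theta\int_u^\infty\frac{\D s}{s\,\phi(s)}
+\frac{(1+A)\phi(U_i(0))}{\phi(u)}\,.
\]
By the first assumption in (iii), this is at most $C'\phi(U_i(0))/\phi(u)$. Start the
coupled chain from $\mu\otimes\pi$, and let $Z=\dd(X_i(t),Y_i(t))$. Then
$Z^\eta\le C'\phi(U_i(t))$, so $\Prob(Z>u)\le C'm(\mu)u^{-\eta}$ for $u\ge1$. For
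$r,p\ge1$,
\begin{equation}\label{Einterp}
\Exp Z^p\,\le\,r^p\,\Exp[1\wedge Z]+\int_r^\infty pu^{p-1}\,\Prob(Z>u)\,\D u\,.
\end{equation}
Since $\Exp[1\wedge Z]\le Cm(\mu)\psi(t)$, the choice $r=1\vee\psi(t)^{-1/\eta}$
completes the proof.
\end{proof}

When $\beta$ is not summable, the above sum over all ancestral lines is too wasteful.
For Theorem~\ref{T2} we use certificates that record only a few blocks of $\gamma$.
Assume the hypotheses of that theorem, with $\varepsilon_0\le1/(4\E)$. Until the end of
its proof, $C$ denotes constants that depend only on the data listed there. Note that
$1/R(\theta\ell)\le C(1+\ell)^{-a}$.

A \emph{segment} is a nonempty sequence of consecutive blocks of $\gamma$ that does not
contain the initial stay. Its top and its duration are defined as for blocks, and its
\emph{displacement} is the distance between the sites at its two ends. A segment
\emph{carries} a certificate $\cC$ if $\cC$ occurs, the links of $\cC$ are blocks of the
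segment, and for each triple $(v,\sigma,\ell)\in\cC$ the pair $(v,\sigma)$ is the label
of a stay of the segment.

The \emph{price} of a class of segments is the infimum of
$\sum_{\cC\in\mathfrak F}\wt(\cC)$ over the deterministic families $\mathfrak F$ of
certificates such that every segment of the class carries a member of $\mathfrak F$.
By Lemma~\ref{L2}, the price bounds the $\hP$-measure of the event that $\gamma$ has a
segment in the class. Prices are subadditive. They are also submultiplicative in the
following sense. If each segment of a class contains two segments with no common
block, one from a class $\mathcal A$ and one from a class $\mathcal B$, then its price
is at most the product of the prices of $\mathcal A$ and $\mathcal B$. This is because
different stays have different labels, so that the two certificates are disjoint and
their union is a certificate.

Let $\omega=a-1$, fix an integer $\tau\ge3$ with $\tau^{\omega/4}\ge3^{\nu+1}$, and put
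$T_n=\tau^n$ and $r_n=3^n$. Thus
\begin{equation}\label{Escale}
r_n^{\nu+1}\le T_n^{\omega/4}\,.
\end{equation}
A segment is \emph{$n$-long} if its duration is at least $T_n$ or its displacement is at
least $r_n$. Let $p_n$ be the supremum, over sites $v$ and intervals $J$ of at most
$T_n$ integers, of the price of the $n$-long segments with top in $\{v\}\times J$.

\begin{lem}\label{L3}
There are $n_0$ and $\varepsilon_0>0$, depending only on the data listed in
Theorem~\ref{T2}, such that $p_n\le T_n^{-3\omega/4}$ for all $n\ge n_0$.
\end{lem}

\begin{proof}
We start with single blocks. Define the size of a link by
$|\lambda|=n+\sum_l\dist(v_l,v_{l+1})$. It bounds both the duration and the
displacement. The sum of $\wt(\lambda)\E^{|\lambda|}$ over the links with a given top is
at most $\sum_{n\ge1}(2\E\varepsilon_0)^n\le4\E\varepsilon_0$. Hence
\begin{equation}\label{Elink}
\text{the links with a given top and size at least $r$ have price at most }
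4\E\varepsilon_0\,\E^{-r}.
\end{equation}
Let $J$ be an interval. A non-initial stay with top in $\{v\}\times J$ and duration at
least $T$ carries the triple $(v,\sigma,T\vee(\min J-1-\sigma))$ for some
$\sigma\le\max J$. Summing over $\sigma$ shows that
\begin{equation}\label{Estay}
\text{these stays have price at most }C(|J|+T)\,T^{-a}.
\end{equation}

Consider an $n$-long segment with top in $\{v\}\times J$, where $|J|\le T_n$. Either its
first block is a stay of duration at least $T_n$, or one of its first two blocks is a
link with top at the site $v$, at one of $2T_n$ possible times. Therefore
\begin{equation}\label{Ebase}
p_n\,\le\,C\,T_n^{-\omega}+8\E\varepsilon_0T_n\,.
\end{equation}

Next consider an $(n+1)$-long segment with top in $\{v\}\times J$, where
$|J|\le T_{n+1}$. Discard blocks from its bottom as long as it remains $(n+1)$-long. The
tops of the remaining blocks lie in a fixed box, namely the product of the ball of
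radius $r_{n+1}$ around $v$ and an interval of $2T_{n+1}$ times. There are two cases.

Suppose first that one of these blocks is itself $n$-long. It is then a stay of
duration at least $T_n$, or a link of size at least $r_n$. By \eqref{Elink} and
\eqref{Estay}, the price of this case is at most
\[
Cr_n^\nu\bigl(T_n^{-\omega}+T_n\E^{-r_n}\bigr)\le Cr_n^\nu\,T_n^{-\omega}.
\]
Suppose now that no block is $n$-long. The shortest $n$-long segment that starts at the
same top has duration less than $2T_n$ and displacement less than $2r_n$. Since
$T_{n+1}\ge3T_n$ and $r_{n+1}=3r_n$, the remaining blocks form a second $n$-long
segment. The first segment has price at most $\tau p_n$. The second has its top in the
box, and so has price at most $2\tau Nr_{n+1}^\nu p_n$. Altogether,
\[
p_{n+1}\,\le\,Cr_n^\nu\bigl(p_n^2+T_n^{-\omega}\bigr)\,.
\]
If $p_n\le T_n^{-3\omega/4}$, this and \eqref{Escale} give
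$p_{n+1}\le2C3^{-n}T_n^{-3\omega/4}$. Choose $n_0$ so large that
$2C3^{-n_0}\le\tau^{-3\omega/4}$, and that the first term in \eqref{Ebase} is at most
$\frac12T_{n_0}^{-3\omega/4}$ for $n=n_0$. Then choose $\varepsilon_0$ so that the second
term obeys the same bound. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
As noted in the proof of Theorem~\ref{T1}, it suffices to prove (i). Fix an integer
$k\ge2q/\omega$, and let $\kappa=1/((4k+4)\tau)$. Constants may now depend on $q$. We
show that
\begin{equation}\label{Egoal}
\Exp\bar\rho_i(t)\le C\sum_j(1+\dist(i,j))^{-3(\nu+1)}
\Bigl(1\wedge\bigl[\psi(t)\,\phi(U_j(0))\bigr]\Bigr)\,.
\end{equation}
This proves (i), because the matrix in \eqref{Egoal} has bounded row sums. The right
side is at least $C^{-1}\psi(t)$, and \eqref{Egoal} is trivial for $t<(2k+2)T_{n_0}$. So
choose $n\ge n_0$ with $(2k+2)T_n\le t<(2k+2)T_{n+1}$.

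\emph{Case 1: $\gamma$ has a stay of duration at least $T_n$.} Let $j$ be its site. If
$j\ne i$, the blocks that precede this stay form a segment with top $(i,t)$ and
displacement $\dist(i,j)$. If $r_l\le\dist(i,j)<r_{l+1}$ with $l\ge n_0$, such segments
have price at most $p_l\le r_l^{-3(\nu+1)}$, by Lemma~\ref{L3} and \eqref{Escale}. If
$\dist(i,j)<r_{n_0}$, we use the empty certificate. In both situations the total weight
is at most $C(1+\dist(i,j))^{-3(\nu+1)}$.

We add to these certificates one triple for the long stay. If the stay is not initial,
we add $(j,\sigma,T_n)$ for some $\sigma\in[1,t]$. These triples have total weight
\[
\frac{tB}{R(\theta T_n)}\le C\beta(\lfloor T_n/2\rfloor)\le C\psi(t)\,.
\]
If the stay is initial, we add $(j,0,T_n-1)$. By \eqref{Einit}, its weight is at most
$C(1\wedge[\psi(t)\phi(U_j(0))])$. Summing over $j$ and using Lemma~\ref{L2}, we see
that the $\hP$-measure of Case~1 obeys the bound \eqref{Egoal}.

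\emph{Case 2: all stays have duration less than $T_n$.} Consider the product of the ball
of radius $2kr_n$ around $i$ and the interval $[0,t]$. By \eqref{Elink}, the links of
size at least $r_n$ with top in this box have price at most
$Cr_n^\nu T_n\E^{-r_n}\le CT_n^{-q}$.

Suppose that $\gamma$ has no such link. Then no block with top in the box is $n$-long.
Starting from $(i,t)$, cut off a shortest $n$-long segment, and do this $k$ times in
succession. Inductively, all blocks of each piece have their tops in the box, so that
each piece has duration less than $2T_n$ and displacement less than $2r_n$. The cutting
does not reach the initial stay, because $t\ge(2k+2)T_n$. We obtain $k$ disjoint
$n$-long segments with tops in the box. By Lemma~\ref{L3} and \eqref{Escale}, their
joint price is at most
\[
\bigl(Cr_n^\nu\,p_n\bigr)^k\le C\,T_n^{-k\omega/2}\le C\,T_n^{-q}.
\]
So Case~2 has $\hP$-measure at most $C(1+t)^{-q}\le C\psi(t)$, and \eqref{Egoal} follows.
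\end{proof}

We next construct the example with several invariant measures.

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $\alpha\in(a,2)$, and let $\X=\Z_+\times\{0,1\}$ with the discrete metric. We call the
two coordinates the age and the spin. Let $S$ be the rooted tree in which every site
has $N$ children, and let $\varepsilon'=(\varepsilon\wedge1)/5$. A site of age $n$ is
reset to $(0,0)$ with probability $1-q_n$, where $q_n=((n+1)/(n+2))^\alpha$. Otherwise
its age increases by one. In that case a spin $1$ is kept, and a spin $0$ turns into
$1$ with probability $\varepsilon'$ times the fraction of children that have spin $1$.

Let $V=(n+1)^a$ at age $n$. By Bernoulli's inequality,
\[
P_iV\le(n+1)^a\Bigl(\frac{n+1}{n+2}\Bigr)^{\alpha-a}+1
\le V-\frac{\alpha-a}2\,V^{1-1/a}+1\,.
\]
So (H1) holds. We use maximal couplings. Resets give (H2), with $\delta$ independent of
$\varepsilon$ and $N$. Since $V$ grows at most by the factor $4$ in one step, (H3) holds
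with $c_{ij}=5\varepsilon'/N$ for the children $j$ of $i$.

The ages are independent Markov chains, with invariant law
$\varpi(n)\propto(n+1)^{-\alpha}$. Stationary ages, together with spins equal to $0$,
form an invariant measure. To find another, take stationary ages, start with all spins
equal to $1$, and realize the spin changes by independent uniform variables. The
probability $s_t$ that a site has spin $1$ at time $t$ is the same at all sites.

Let $s\in(0,1)$, $n=\lceil2/(\varepsilon's)\rceil$ and $N\ge8n/s$, and suppose that
$s_u\ge s$ for all $u<t$. The children of a site evolve independently of each other, and
of the age and the uniform variables of that site. By Chebyshev's inequality, the
fraction of children with spin $1$ at a time $u<t$ is less than $s/2$ with probability
at most $4/(Ns)\le1/(2n)$. Assume that the site has age at least $n$ at time $t$. If
$t<n$, it has never been reset, and its spin is $1$. If $t\ge n$, it has had $n$ chances
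to acquire spin $1$ since its last reset. Therefore
\[
s_t\ge\varpi([n,\infty))\cdot\tfrac12\cdot\bigl(1-(1-\varepsilon's/2)^n\bigr)
\ge\tfrac14\,\varpi([n,\infty))\ge c_\alpha(\varepsilon's)^{\alpha-1}.
\]
Since $\alpha-1<1$, the right side is at least $s$ if $s$ is small. For such $s$ and $N$,
induction gives $s_t\ge s$ for all $t$.

Now extend the ages and the uniform variables to a stationary family indexed by $\Z$,
and start from spins equal to $1$ at time $-T$. The update is monotone in the spins, so
the spins decrease as $T\to\infty$. Each update involves finitely many sites, so the
limit is a stationary version of the network. In it, each spin equals $1$ with
probability at least $s$.
\end{proof}

It remains to treat the system \eqref{SDE}.

\begin{proof}[Proof of Theorem~\ref{T4}]
Write $\jb z=(1+|z|^2)^{1/2}$.

\emph{Step 1: a network of paths.} Let $\X=D([0,1];\RR^d)$, and let $\dd$ be the minimum
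of $\frac12$ and the complete Skorokhod metric. Define
\[
\rho(\zeta,\tilde\zeta)=\Ind_{\{\zeta(1)\ne\tilde\zeta(1)\}}\vee
\bigl(\tfrac12\wedge\|\zeta-\tilde\zeta\|_\infty\bigr)\,.
\]
This cost is lower semicontinuous and dominates $\dd$. Let $\mathsf P_z$ be the law of
the solution of the uncoupled equation $\D\zeta=g(\zeta)\D s+\D W+\D L$ on $[0,1]$, with
$\zeta(0)=z$. For $\bz\in\X^S$, let $\Delta=\Delta(\bz)$ solve
\[
\Delta_i(s)=\int_0^s\bigl[g(\zeta_i+\Delta_i)-g(\zeta_i)
+\varepsilon F_i(\bz+\Delta)\bigr](u)\,\D u\,,\qquad i\in S\,,\quad s\in[0,1]\,.
\]
By Gronwall's lemma, $|\Delta_i|\le C\varepsilon$. We take $\varepsilon\le1$ so small that
$C\varepsilon\le\frac12$. Put
\[
\Xi_i(\bz)=\zeta_i(1)+\Delta_i(1)\,,\qquad P_i(\bz,\cdot)=\mathsf P_{\Xi_i(\bz)}\,.
\]
Let $\zeta_i^{(n)}$ be the solution of the uncoupled equation that starts from $X_i(n)$
and is driven by the increments of $W_i$ and $L_i$ on $[n,n+1]$. Then
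$\{\bz^{(n)}\}_{n\in\Z_+}$ is a network with the kernels $P_i$. By uniqueness for
\eqref{SDE},
\begin{equation}\label{Erec}
X(n+s)=\bz^{(n)}(s)+\Delta(\bz^{(n)})(s)\,,\qquad s\in[0,1]\,.
\end{equation}

Let $\tilde\bz$ be a second configuration, and put $\tilde\Delta=\Delta(\tilde\bz)$,
$\rho_j=\rho(\zeta_j,\tilde\zeta_j)$ and $e_j=|\Delta_j-\tilde\Delta_j|$. Since $\nabla g$
is bounded and Lipschitz,
\[
\bigl|g(\zeta_i+\tilde\Delta_i)-g(\zeta_i)-g(\tilde\zeta_i+\tilde\Delta_i)
+g(\tilde\zeta_i)\bigr|\le C|\tilde\Delta_i|\,\rho_i\le C\varepsilon\rho_i\,.
\]
Hence $e_i(s)\le\int_0^s[Ce_i+C\varepsilon\rho_i+\sum_jk_{ij}(2\varepsilon\rho_j+e_j)]\,\D u$,
and Gronwall's lemma gives
\begin{equation}\label{EDelta}
\sup_{s\le1}e_i(s)\le C\varepsilon\sum_j\bar k_{ij}\,\rho_j\,,
\qquad\bar k=\exp(k)(I+k)\,.
\end{equation}
The matrix $\bar k$ has bounded row sums. Under the second alternative in (d) it also
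satisfies $\sup_i\sum_j\bar k_{ij}\E^{\dist(i,j)}<\infty$, because this norm is
submultiplicative.

\emph{Step 2: the drift condition.} To obtain the exact order, we let the Lyapunov
function depend on a time horizon $T\ge1$. \emph{No constant below depends on $T$.} Fix
$a\in(1\vee(\alpha-1),\alpha)$, with $a>2$ if $\alpha>2$, and define
\[
f(s)=s^a\Bigl(1+\frac{T^{\alpha-a}s}{T+s}\Bigr)\,,\quad s\ge1\,,\qquad
v(z)=f(\jb z)\,,\qquad V(\zeta)=v(\zeta(1))\,.
\]
Since $0<\alpha-a<1$, we have
\begin{equation}\label{Ef}
s^a\le f(s)\le2s^\alpha\,,\qquad a\le\frac{sf'(s)}{f(s)}\le a+1\,,\qquad
s^2|f''(s)|\le Cf(s)\,,\qquad f(T)\ge\frac{T^\alpha}2\,.
\end{equation}
The substitution $s=Tu$ in the second term of $f$ shows that
$\int_1^\infty f(s)s^{-\alpha-1}\D s\le C$. Thus $\Exp v(Y)\le C$ for every random vector
$Y$ with $\Prob(|Y|>u)\le Cu^{-\alpha}$.

Let $\zeta$ have law $\mathsf P_z$. The preceding bound applies to $Y=\zeta(1)-z$. By
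\eqref{Ef}, the remainder $|v(z+Y)-v(z)-\nabla v(z)\cdot Y|$ is at most
$Cv(z)(|Y|/\jb z)^{a\wedge2}$ if $|Y|\le\jb z/2$, and at most $Cv(Y)$ otherwise. By (a)
and (c),
\[
z\cdot\Exp Y=\int_0^1\Exp[z\cdot g(\zeta(s))]\,\D s\le C-c_g|z|\,,
\]
since $g$ is bounded and $\Exp|\zeta(s)-z|\le C$. As $a\wedge2>1$, it follows that
$\Exp V(\zeta)\le v(z)-c'v(z)/\jb z+C$ for some $c'>0$. Take $z=\Xi_i(\bz)$, and use
$|z-\zeta_i(1)|\le C\varepsilon$ and $|\nabla v(z)|\le Cv(z)/\jb z$. For small
$\varepsilon$ we get
\[
P_iV(\bz)\le V(\zeta_i)-c''\,V(\zeta_i)/\jb{\zeta_i(1)}+b\,,
\]
with $c''>0$ and $b$ independent of $\varepsilon$ and $T$.

Extend $f^{-1}$ by $1$ on $[0,f(1)]$, and put $\phi(w)=c_0\int_0^w\D u/f^{-1}(u)$. This
function is concave and $C^1$, with $\phi(1)=c_0$. By \eqref{Ef},
\[
c_0f(s)/s\le\phi(f(s))\le Cc_0f(s)/s\,,\qquad\phi(w)\ge c_0w^{1-1/a}\quad(w\ge1)\,.
\]
So (H1) holds if $c_0$ is small, and $K$ can be chosen independently of $T$. Moreover,
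$\Phi(f(s))\le Cs$, so that $R(\theta l)\ge f(1+l)/C$ and
\begin{equation}\label{Ebeta}
\beta(t)\le\psi_0(t):=\frac{C(1+t)}{f(1+t)}\,.
\end{equation}
The sequence $\psi_0$ is decreasing, and it satisfies
$\psi_0(\lfloor t/2\rfloor)\le C\psi_0(t)$ and $\psi_0(t)\le C(1+t)^{1-a}$. If $\alpha>2$,
it therefore satisfies \eqref{Epsi} with $M$ independent of $T$.

\emph{Step 3: the coupling.} We use a Girsanov shift, as is customary for generalized
couplings \cite{BKS}. Let $z=\Xi_i(\bz)$ and $\tilde z=\Xi_i(\tilde\bz)$, and define
$(\Theta\zeta)(s)=\zeta(s)+(1-s)(\tilde z-z)$. If $\zeta$ solves the uncoupled equation
from $z$, then $\Theta\zeta$ solves it from $\tilde z$ with $W$ replaced by
$W+\int_0^\cdot h\,\D s$, where
\[
h=z-\tilde z+g(\zeta)-g(\Theta\zeta)\,,\qquad|h|\le C|z-\tilde z|\,.
\]
Let $\cE=\exp(-\int_0^1h\cdot\D W-\frac12\int_0^1|h|^2\D s)$ and
$\bar\cE=\Exp[\cE\mid\zeta]$. Then $\Exp[\cE\mid L]=1$ and
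$\Exp[\cE^2\mid L]\le\exp(C|z-\tilde z|^2)$. By Girsanov's theorem, $\Theta$ maps
$\bar\cE\,\mathsf P_z$ to $\mathsf P_{\tilde z}$. Let $(\zeta,\zeta')$ be the maximal
coupling of $\mathsf P_z$ and $\bar\cE\,\mathsf P_z$, and let $Q_i$ be the law of
$(\zeta,\Theta\zeta')$.

On $\{\zeta=\zeta'\}$ we have $\rho(\zeta,\Theta\zeta')\le\frac12\wedge|z-\tilde z|$. By
Jensen's inequality and the Cauchy--Schwarz inequality,
\[
\Prob(\zeta=\zeta')=\Exp[1\wedge\bar\cE]\ge\Exp[1\wedge\cE]\ge(1+\Exp\cE^2)^{-1}.
\]
If $U(\zeta_i,\tilde\zeta_i)\le K$, then $|z-\tilde z|\le C$. This proves (H2), with
$\delta$ independent of $T$ and $\varepsilon$.

Suppose now that $\rho(\zeta_i,\tilde\zeta_i)<1$. Then $\zeta_i(1)=\tilde\zeta_i(1)$, so
$|z-\tilde z|=e_i(1)\le1$ and $v(z)\le CU(\zeta_i,\tilde\zeta_i)$. The map $\Theta$
preserves endpoints, and $V(\zeta)\le C(v(z)+v(W(1))+v(L(1)))$. The Cauchy--Schwarz
inequality, applied conditionally on $L$, gives
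\[
\Exp\bigl[\Ind_{\{\zeta\ne\zeta'\}}\bigl(V(\zeta)+V(\Theta\zeta')\bigr)\bigr]
=\Exp\bigl[|1-\bar\cE|\,V(\zeta)\bigr]\le\Exp\bigl[|1-\cE|\,V(\zeta)\bigr]
\le C|z-\tilde z|\,v(z)\,.
\]
Together with $\Exp V(\zeta)\le Cv(z)$, this bounds the integral in (H3) by
$C|z-\tilde z|$. By \eqref{EDelta}, (H3) holds with $c=C\varepsilon\bar k$.

\emph{Step 4: the upper bound.} For $\varepsilon$ below a threshold that does not depend
on $T$, we can apply Theorem~\ref{T1} with $\psi=\psi_0$ if $\alpha>2$, and
Theorem~\ref{T2} with $q=\alpha-1$ otherwise. So the network of paths has a unique
invariant measure $\Pi$. Its image $\pi$ under $\Xi$ is invariant for $\mathcal P_1$.
Conversely, if $\pi'$ is invariant for $\mathcal P_1$, then
$\int\bigotimes_i\mathsf P_{x_i}\,\pi'(\D x)$ is invariant for the network of paths, and
its image under $\Xi$ is $\pi'$. Hence $\pi'=\pi$. Applying this to $\pi'=\pi\mathcal P_s$
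shows that $\pi$ is the unique invariant measure of \eqref{SDE}.

Start the coupled chain from the product of $\mu=\bigotimes_i\mathsf P_{x_i}$ and $\Pi$,
and define $X$ and $Y$ from its two components by \eqref{Erec}. From now on, constants
may depend on $\sup_i|x_i|$. We have $m(\mu)\le C$, because
$\phi\circ V(\zeta)\le C\jb{\zeta(1)}^{\alpha-1}$. Given $t\ge1$, choose
$T=n=\lfloor t\rfloor$. By \eqref{Ef} and \eqref{Ebeta}, $\psi(n)\le Cn^{1-\alpha}$ in
both cases. Assertion (i) and \eqref{EDelta} now give
\[
\sup_i\Exp\bigl[1\wedge|X_i(t)-Y_i(t)|\bigr]\le Ct^{1-\alpha},
\]
which is the claim for $p=0$.

For $p\ge1$ we need tail bounds. The bound $m(\Pi)\le b$ with $T=u$, and Markov's
inequality, yield $\pi(|x_i|>u)\le Cu^{1-\alpha}$ for $u\ge1$. Next let $Z_i=W_i+L_i$ and
$C_0=\|g\|_\infty+1$, so that
\begin{equation}\label{Espeed}
|X_i(t)-X_i(0)-Z_i(t)|\le C_0t\,.
\end{equation}
We use the Fuk--Nagaev inequality \cite{Na} in the following form. For i.i.d.\ centered
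real random variables $\eta_l$, for $r\in(1,2]$ and for any integer $Q\ge1$,
\[
\Prob(|\eta_1+\dots+\eta_n|>u)\le n\,\Prob\bigl(|\eta_1|>u/(2Q)\bigr)
+C_Q\bigl(n\,\Exp|\eta_1|^r/u^r\bigr)^Q.
\]
Apply it coordinatewise to the increments of $Z_i$ over $\lceil t\rceil$ equal
subintervals of $[0,t]$, with $r=a\wedge2$ and $Q$ large. This gives
$\Prob(|Z_i(t)|>u)\le Ctu^{-\alpha}$ for $u\ge t\ge1$. By \eqref{Espeed}, there is
$C_1\ge1$ such that
\begin{equation}\label{Etail}
\Prob_x(|X_i(t)|>u)\le C_1tu^{-\alpha}\qquad\forall\,t\ge1\,,\ u\ge C_1t\,.
\end{equation}
Hence $\Prob(|X_i(t)-Y_i(t)|>u)\le Cu^{1-\alpha}$ for $u\ge2C_1t$. The upper bound follows
from \eqref{Einterp} with $r=2C_1t$.

\emph{Step 5: the lower bound.} Let $n$ be a large integer, and put $w=(C_0+2)n$. For
$l\le n$, consider the event that the $l$th unit increment of $Z_i$ is the only one of
the first $n$ whose norm exceeds $2w$, and that the sum of the other $n-1$ has norm at
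most $w$. These events are disjoint. By the lower tail assumption, (c) and the law of
large numbers, each has probability at least $n^{-\alpha}/C$. So
$\Prob(|Z_i(n)|>w)\ge n^{1-\alpha}/C$.

Apply \eqref{Espeed} to the stationary solution. If $|Z_i(n)|>w$, then $|X_i(0)|>n$ or
$|X_i(n)|>n$. Thus there is $c_2>0$ with $\pi(|x_i|>2u)\ge c_2u^{1-\alpha}$ for all large
$u$. Take $u=C_1(1\vee2/c_2)\,t$. By \eqref{Etail},
$\Prob_x(|X_i(t)|>u)\le\frac12c_2u^{1-\alpha}$. Under any coupling of
$\delta_x\mathcal P_t$ and $\pi$, the $i$th coordinates therefore differ by at least $u$
with probability at least $\frac12c_2u^{1-\alpha}$. This gives
$\sW_{\mathfrak c_p}(\delta_x\mathcal P_t,\pi)\ge\frac12c_2u^{p+1-\alpha}$ for all large
$t$, and completes the proof.
\end{proof}

\section{Examples}\label{S3}

We give two applications with the discrete cost. In both, $a>1$, and
$F_i\colon\X^S\to[0,1]$ are Borel functions such that
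\[
|F_i(x)-F_i(y)|\le\sum_jk_{ij}\Ind_{\{x_j\ne y_j\}}\,,\qquad\sup_i\sum_jk_{ij}\le1\,.
\]
We assume that either $a>2$, or $S$ has polynomial growth and
$\sup_i\sum_jk_{ij}\E^{\dist(i,j)}<\infty$. For $I\subseteq S$, we write $\mu|_I$ for the
marginal of $\mu$ on $\X^I$.

\subsection{Networks of queues with batch arrivals}

Let $\X=\Z_+$ and $X_i(t+1)=(X_i(t)-1)^++A_i(t+1)$. Given the past, the batches
$A_i(t+1)$ are independent, with laws
\[
(1-\varepsilon F_i(X(t)))\,q_0+\varepsilon F_i(X(t))\,q_1\,.
\]
Here $q_0$ and $q_1$ are laws on $\Z_+$ with finite moments of order $a$, and $q_0$ has
full support and mean less than $1$. The functions $F_i$ can describe load balancing or
the spread of congestion. They need not be monotone.

\begin{proposition}\label{P1}
For small $\varepsilon$ the network has a unique invariant probability measure $\pi$.
For all finite $I\subseteq S$, all $x$ and all $t\ge1$,
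\begin{equation}\label{ETV}
\bigl\|(\delta_xP^t)|_I-\pi|_I\bigr\|_{\rm TV}\le
C\,|I|\,\sup_j\,(1+|x_j|)^{a-1}\,t^{1-a}.
\end{equation}
If $a>2$, $p\in[1,a-1)$ and $x$ is bounded, then
$\sW_p^p(\delta_xP^t,\pi)=O(t^{p+1-a})$.
\end{proposition}

\begin{proof}
Let $V(n)=(1+n)^a$. For small $\varepsilon$, the conditional means of the batches are
bounded above by a constant less than $1$, and their $a$th moments are bounded. Taylor's
formula then gives (H1) with $\phi(u)=c_0u^{1-1/a}$. Let $n_1\ge(2K)^{1/a}$ be an integer.
If $V(x_i)\le2K$, then $P_i(x,\{n_1\})\ge\frac12\min_{n\le n_1}q_0(n)>0$. So (H2) holds
for maximal couplings. If $x_i=y_i$, then $P_i(x,\cdot)-P_i(y,\cdot)$ is a translate of
$\varepsilon(F_i(x)-F_i(y))(q_1-q_0)$. Since $V(n+l)\le V(n)V(l)$, (H3) holds with
$c=C\varepsilon k$. Now apply Theorem~\ref{T1} or Theorem~\ref{T2}, with $\eta=a-1$ in
(iii), and take a union bound over $I$.
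\end{proof}

In particular, a network of $n$ such queues that starts empty mixes in total variation
in time $O(n^{1/(a-1)})$.

\subsection{State-space models}

Let $\X=\RR$ and
\[
X_i(t+1)=G(X_i(t))+\varepsilon F_i(X(t))+\eta_i(t+1)\,.
\]
The function $G$ is Borel and locally bounded, and $|G(z)|\le|z|-c_G$ for some $c_G>0$
and all large $|z|$. The variables $\eta_i(t)$ are i.i.d.\ and centered. They have a
positive $C^1$ density $w$ with $\int\jb z^a(w(z)+|w'(z)|)\,\D z<\infty$.

\begin{proposition}
The conclusions of Proposition~\ref{P1} hold for this network.
\end{proposition}

\begin{proof}
Let $V(z)=\jb z^a$. Since the noise is centered,
$\Exp V(z+\eta)=V(z)+o(|z|^{a-1})$ as $|z|\to\infty$. This gives (H1) with
$\phi(u)=c_0u^{1-1/a}$, uniformly in $\varepsilon\le1\wedge c_G/2$. Positivity and
continuity of $w$ give (H2) for maximal couplings. If $x_i=y_i$, the two kernels are
translates of each other by $\varepsilon|F_i(x)-F_i(y)|$, and the bound on $w'$ gives
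\[
\int V\,\D\bigl|P_i(x,\cdot)-P_i(y,\cdot)\bigr|\le C\varepsilon\,|F_i(x)-F_i(y)|\,V(x_i)\,.
\]
So (H3) holds with $c=C\varepsilon k$, and we conclude as before.
\end{proof}

\section{Concluding remarks}\label{S4}

Theorems~\ref{T1} and \ref{T3} locate the threshold for general networks at $a=2$, but
they do not decide that borderline case. On lattices we have treated only rates that
are at least polynomial. The moment condition in \cite{FMUV} suggests that somewhat
slower rates are also admissible.

Hypothesis (H1) is uniform in the states of the other sites, so the interaction must be
dominated by the confining drift. If a large value at one site were allowed to push its
neighbours far out, the excursions at nearby sites would be positively correlated, and
Lemma~\ref{L2} would not hold as stated. A subgeometric counterpart of the
Dobrushin--Pechersky criterion \cite{DP} that allows such interactions remains open.

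\end{document}
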